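\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Sharp Thresholds for Dry-Spot Formation in Long-Wavelength B\'enard Convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Analysis of the two-dimensional long-wavelength equation for a liquid layer heated from below yields the sharp threshold for nonlinear stability. The threshold is independent of the Biot number, and for an insulating surface it is half the linear onset. Below it, a periodic layer has no deformed steady state and disturbances of every amplitude decay. Above the linear onset, a generic disturbance, however small, drains the layer. A sidewall that pins the surface below the mean depth lowers the onset even in an arbitrarily wide cell. This onset is found in closed form and can lie anywhere between the two thresholds.
\end{abstract}
\maketitle

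The cells that B\'enard described in 1900 \cite{Benard} are one of two responses of a heated liquid layer to surface tension gradients. In a sufficiently thin layer the surface deforms instead, on a scale much larger than the mean depth $d$. The control parameter is then $B^{-1}=\sigma_T\Delta T/\rho g d^2$, where $\sigma_T$ is the temperature coefficient of the surface tension $\sigma$, $\Delta T$ is the temperature drop across the liquid, and $\rho g$ is its specific weight. Linear theory for an insulating surface gives onset at $B^{-1}=\frac23$. VanHook {\it et al.}\ \cite{VH95} saw a dry spot form at $B^{-1}=0.44$ and suggested that the sidewalls might be responsible for the difference. They also followed an unstable branch of the long-wavelength equation \cite{Davis} back to $B^{-1}=\frac13$. A model that includes the gas layer later removed the discrepancy for the thicker layers \cite{VH97}, and an initially nonflat interface accounts for part of the remainder \cite{Becerril}.

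The nonlinear theory is less complete. One-dimensional steady states are well understood \cite{OR,LP,TK,BHJ}. In two dimensions, global branches of squares and hexagons \cite{Boehmer} and global weak solutions \cite{WuXu} have been constructed. These results do not say how far below onset a two-dimensional deformed state can exist, or when a large disturbance must decay. That an unstable layer actually drains is known from simulations and is listed as an open mathematical problem in Ref.~\cite{BHJ}.

In this Letter we prove three results for the two-dimensional equation. First, an unstable layer generically drains, in finite or infinite time. Second, the onset in a wide cell with a pinned contact line obeys an explicit formula. Third, and chiefly, $B^{-1}=\frac13$ is the sharp threshold for global stability. This number was known as the end of one branch and follows from a Maxwell construction for the energy. We show that no deformed state, of any shape or energy, survives below it.

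We scale the depth $h$ by $d$ and horizontal lengths by $(\sigma/\rho g)^{1/2}$. With a suitable unit of time and $D=3/(2B)$, the evolution equation takes the gradient form \cite{OR}
\begin{equation}
h_t=\nabla\cdot(h^3\nabla p),\qquad p=W'(h)-\nabla^2h,\qquad \langle h\rangle=1,
\label{evol}
\end{equation}
where $\langle\cdot\rangle$ is the spatial mean and
\begin{equation}
W=\tfrac12h^2-D(1+\beta)\,h\ln\theta,\qquad
\theta(h)=\frac{(1+\beta)h}{1+\beta h},\qquad
W''=1-\frac{D(1+\beta)}{h(1+\beta h)^2}.
\label{pot}
\end{equation}
Here $\beta$ is the Biot number. The equation of Ref.~\cite{VH95} has $\beta=0$, and that of Refs.~\cite{BHJ,Boehmer} has $\beta=1$. The two-layer model \cite{VH97}, with parameter $F$, has $\beta=-F/(1+F)$. Unless stated otherwise $\beta\ge0$, so that $W'''>0$ and $W''''<0$. The linear onset in an infinite layer is $B^{-1}=\frac23(1+\beta)$. The cell is either periodic or {\it pinned}, meaning that $h$ is fixed and $\partial_np=0$ on a smooth wall. In both cases
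\begin{equation}
E=\int\left[\tfrac12|\nabla h|^2+W(h)\right],\qquad
\frac{dE}{dt}=-\int h^3|\nabla p|^2 .
\label{energy}
\end{equation}
We write $\|\cdot\|$ for the $L^2$ norm, $\partial^2h$ for the Hessian, and $c$, $C$ for positive constants.

We begin with the formation of the drained region. Let $X$ be the set of positive periodic profiles of mean 1 in the Sobolev space $H^2$. By quasilinear parabolic theory \cite{Amann}, each profile in $X$ starts a unique positive solution, which is smooth for $t>0$ (for $t\ge0$ if the data are smooth). The time-$t$ maps $\Phi_t$ are $C^1$. A solution that is bounded in $H^2$ and bounded away from zero is global and has a precompact orbit. We say that a solution {\it drains} if $\inf h=0$ over its lifetime.

(A) {\it In a periodic cell every nonuniform positive steady state is linearly unstable. Outside a countable union of nowhere dense subsets of $X$, every initial profile either converges to $h=1$ or drains. If the flat layer is linearly unstable, every initial profile outside such a union drains.}

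For the first assertion we use the test function of Laugesen and Pugh \cite{LP} (see also Ref.~\cite{ZT}). A positive steady state has constant $p$. Two $x$ derivatives of this relation give $\mathcal Lh_{xx}=-W'''h_x^2$, where $\mathcal L=-\nabla^2+W''(h)$. If $h_x\not\equiv0$, then
\[
\int h_{xx}\,\mathcal Lh_{xx}=\tfrac13\int W''''(h)\,h_x^4<0 .
\]
The linearized equation $v_t=\nabla\cdot(h^3\nabla\mathcal Lv)$ is self-adjoint on mean-zero functions in a weighted $H^{-1}$ norm, with quadratic form $-\int v\mathcal Lv$. It therefore has a growing mode.

Next we show that a solution with $h\ge\delta>0$ converges to a steady state. Equation (\ref{energy}) bounds $h$ in $H^1$ and also bounds $\int\|\nabla p\|^2dt$. Put $Z=3+\|\nabla^2h\|^2$. Since $W''$ and $W'''$ are bounded on $[\delta,\infty)$, Poincar\'e's inequality gives $Z\le C(1+\|\nabla p\|^2)$. We also have $\max h^2\le C\ln Z$ \cite{BG} and $\|\nabla f\|_{L^4}^2\le C\|\nabla f\|\|\nabla^2f\|$. Hence
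\begin{align*}
\tfrac12\dot Z&=\int\left[\nabla^2W'(h)-\nabla^2p\right]\left[h^3\nabla^2p+3h^2\nabla h\cdot\nabla p\right]\\
&\le-\tfrac12\delta^3\|\nabla^2p\|^2+CZ(\ln Z)^{3/2}+C(Z\ln Z)^{1/2}\|\nabla p\|\|\nabla^2p\|\\
&\le C(1+\|\nabla p\|^2)\,Z\ln Z .
\end{align*}
Thus $\ln\ln Z$ grows by a bounded amount in unit time. Every unit interval contains a time at which $Z\le C$, so $Z$ stays bounded.

The orbit is then precompact and has a steady limit point $h_\infty$. Because $W$ is analytic, the \L ojasiewicz--Simon inequality $|E-E_\infty|^{1-\alpha}\le C\|p-\langle p\rangle\|$ holds near $h_\infty$ for some $\alpha\in(0,\frac12]$ \cite{Simon}. In that neighborhood
\[
-\frac{d}{dt}(E-E_\infty)^\alpha\ge c\|\nabla p\|\ge c\|h_t\|_{H^{-1}} .
\]
The $H^{-1}$ and $H^2$ topologies agree on the closure of the orbit. Once close enough to $h_\infty$, the orbit therefore cannot leave the neighborhood, and it converges.

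It remains to show that few orbits converge to an unstable $h_\infty$; the argument follows Henry \cite{Henry}. Split a perturbation as $v_u+v_c$, with $v_u$ in the span of the growing modes. Choose norms in which $\Phi_1'(h_\infty)$ stretches $v_u$ by at least $\lambda_1$ and $v_c$ by at most $\lambda_2$, where $\lambda_1>\lambda_2>1$. Let $\mathcal N$ be the closed set of points whose iterates under $\Phi_1$ all lie in a small closed ball about $h_\infty$. The difference of two points of $\mathcal N$ lies in the cone $|v_u|\le|v_c|$, since otherwise it would stay outside the cone and grow geometrically.

If $\Phi_n^{-1}(\mathcal N)$ had interior for some integer $n$, that interior would contain a smooth $h_0$, and the range of $\Phi_n'(h_0)$ would lie in the cone. But this range is dense. Indeed, a functional that annihilates it gives a solution $\psi$ of the adjoint linearized equation, smooth for $t<n$, that vanishes modulo constants at $t=0$. The leading part of that equation, $\nabla^2\nabla\cdot(h^3\nabla\psi)$, is symmetric and coercive in $H^{-1}$ and smooth in $t$. The other terms are bounded from $H^1$ to $H^{-1}$. Such equations have backward uniqueness \cite{BT}, so the functional is zero. Hence $\Phi_n^{-1}(\mathcal N)$ is nowhere dense. The interiors of countably many of these balls cover the unstable steady states, which proves (A). For $-1<\beta<0$ the same proof applies if approach to the upper plate, $h=1/|\beta|$, is counted along with draining.

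We turn to the onset in a cell with walls. Let $\Omega$ be a smooth bounded domain, star-shaped about the origin, such as a disk. In the cell $L\Omega$ let the surface be pinned at $h=a$, with $0<a<1$. A {\it quiescent layer} is a family of positive steady states $h_L\le2$ such that, as $L\to\infty$, $h_L(L\mathbf x)\to1$ uniformly on compact subsets of $\Omega$.

(B) {\it Let $\beta>-\frac13$. A quiescent layer with no growing mode exists if $B^{-1}<B_w^{-1}$, and no quiescent layer exists if $B^{-1}>B_w^{-1}$, where}
\begin{equation}
B_w^{-1}=\frac{(1-a)^2}{3\left[1-a+(1+\beta)\,a\ln\theta(a)\right]} .
\label{onset}
\end{equation}

To derive this, subtract from $W$ its tangent at $h=1$:
\[
U(s)=W(s)-W(1)-W'(1)(s-1)=\tfrac12(1-s)^2-D\left[1-s+(1+\beta)s\ln\theta(s)\right].
\]
The condition $B^{-1}<B_w^{-1}$ is $U(a)>0$. Since $W'''>0$ on $(0,1]$, the ratio
\begin{equation}
\frac{2U(s)}{(1-s)^2}=2\int_0^1\tau\,W''\bigl(s+\tau(1-s)\bigr)\,d\tau
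\label{ratio}
\end{equation}
increases from $1-2D$ at $s=0$ to $W''(1)$ at $s=1$. Thus $B_w^{-1}$ increases from $\frac13$ to $\frac23(1+\beta)$ as $a$ goes from 0 to 1.

For a steady state of pressure $p$ we write $V(s)=W(s)-ps$, so that $\nabla^2h=V'(h)$. Multiplying by $\mathbf x\cdot\nabla h$ gives Pohozaev's identity,
\[
\int\left[V(h)-V(a)\right]=-\tfrac14\oint(\partial_nh)^2\,\mathbf x\cdot\mathbf n\le0 .
\]
For a quiescent layer, testing the steady equation with a cutoff $\chi(\mathbf x/L)$ shows that $p\to W'(1)$. The identity, divided by the area, then gives $U(a)\ge0$ in the limit. This proves nonexistence.

Suppose now that $U(a)>0$. By Eq.~(\ref{ratio}), $U>0$ on $[a,1)$ and $U''(1)>0$. We use a boundary-layer subsolution, as is done for problems without a volume constraint \cite{CS}. Choose $\delta$ and then $\eta$ small and positive, so that $U''>0$ on $[1-\delta,1+\delta]$ and the minimum of $U(s)+\eta s$ on $[a,1-\delta]$ occurs only at the right endpoint, with negative slope. Then $\phi''=U'(\phi)+\eta$ has an increasing solution from $\phi(0)=a$ to $\phi(\ell)=1-\delta$, with $\phi'(\ell)=0$. Let $\underline h$ equal $\phi$ of the distance to the wall in the strip of width $\ell$, and $1-\delta$ in the remaining core. The curvature of the wall is $O(1/L)$, so $\nabla^2\underline h\ge U'(\underline h)+\eta/2$ for large $L$.

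Let $\tilde U(\mathbf x,s)$ equal $U(s)$ for $\underline h(\mathbf x)\le s\le1+\delta$, continued on both sides as a $C^1$ function with $\tilde U_{ss}=1$. Minimize $\int[\frac12|\nabla h|^2+\tilde U]$ subject to $\langle h\rangle=1$ and $h=a$ on the wall. The minimizer obeys $\nabla^2h=\tilde U_s-\lambda$. A trial profile that rises over unit distance from $a$ to a constant $1+O(1/L)$ shows that the minimum is $O(L)$. Since $\tilde U$ is bounded below, and exceeds $c(s-1)^2$ in the core, we have $\int_{\rm core}(h-1)^2=O(L)$. Testing with $\chi(\mathbf x/L)$ gives $\lambda=O(L^{-1/2})$.

For large $L$ it follows that $\nabla^2h>0$ wherever $h\ge1+\delta$, and that $\nabla^2(\underline h-h)>\tilde U_s(\underline h)-\tilde U_s(h)$. The maximum principle gives $\underline h<h<1+\delta$ inside the cell. Hence $h$ is a steady state of Eq.~(\ref{evol}). The second variation of $E$ at fixed volume is nonnegative there, so no mode grows. In the core, $\nabla^2(h-1)=k(\mathbf x)(h-1)-\lambda$ with $k\ge c$. Thus $|h-1|$ is at most $|\lambda|/c$ plus a term that decays exponentially with distance from the strip. This proves (B).

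For $\beta=0$, Eq.~(\ref{onset}) gives $B_w^{-1}=0.54$ at $a=0.5$ and $0.45$ at $a=0.2$. A wall can therefore cause a shift as large as the observed one, however wide the cell: the meniscus ceases to exist while the interior is still linearly stable. We do not claim that this explains the value 0.44, since Ref.~\cite{VH95} does not report $a$ and the gas layer also contributes.

We now find the threshold for global stability. From here on a steady state may have dry regions. It is a nonnegative $H^2$ profile for which $p$ is constant on each connected component of $\{h>0\}$, possibly with different constants. The function
\[
\Pi(s)=sW'-W=sV'-V=\tfrac12s^2-D\theta(s)
\]
is convex and has one positive zero $h_*$, below which it is negative. Since $\theta(1)=1$, we have $h_*\le1$ exactly when $B^{-1}\le\frac13$. For $\beta=0$, $h_*=3/B$.

Positive periodic solutions satisfy, besides Eq.~(\ref{energy}), the entropy balance $\frac{d}{dt}\int(2h)^{-1}=-\int[(\nabla^2h)^2+W''|\nabla h|^2]$. To allow for continuation past a possible rupture, we call {\it weak solution} any nonnegative $h$ of mean 1, in $H^2$ for almost all $t>0$, along which $E$ is nonincreasing and
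\begin{equation}
\int_0^\infty\!\!\int_{h>0}h^3|\nabla p|^2<\infty,\qquad
\int_0^t\!\!\int\left[(\nabla^2h)^2+W''|\nabla h|^2\right]\le\int\frac1{2h_0}<\infty .
\label{weak}
\end{equation}
These are the estimates from which global solutions are constructed \cite{BF,WuXu}. We take them as the definition and use nothing else.

(C) {\it In a periodic cell of any size, every nonuniform steady state wets a fraction of the area greater than $1/h_*$. For $B^{-1}\le\frac13$ the flat layer is thus the only steady state, and every weak solution converges to it in $H^1$. For $B^{-1}\le\frac13$ it is also the only steady state in any simply connected cell pinned at $h=1$. For periodic cells the constants $1/h_*$ and $\frac13$ are the best that hold for all sizes.}

Let $K$ be a wet component of a nonuniform periodic steady state, and put $u=h$ on $K$ and $u=0$ elsewhere. Summing over components shows that the first assertion follows from
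\begin{equation}
\int_K(h_*-u)>0 .
\label{key}
\end{equation}
The difficulty is that a two-dimensional drop can be deeper than $h_*$. We therefore compare the slope of $u$ with that of an axisymmetric drop at the same height. Gradient comparisons of this kind go back to Modica \cite{Modica}, Kr\"oger \cite{Kroger}, and Bakry and Qian \cite{BQ}; see Ref.~\cite{AX} for semilinear versions. The additional steps here are to allow for dry regions and to turn the comparison into a bound on the mean depth.

First, $u$ is $C^1$, with $\nabla u=0$ where $u=0$. By the Sobolev inequality, on each disk of radius $r$ the profile $h$ is within $r\omega(r)$ of an affine function. Here $\omega(r)=r+C\sup\|\partial^2h\|_{L^2({\rm disk})}$ tends to zero with $r$. At a point of $K$ where $h=\epsilon$ is small, choose $r\omega(r)=\epsilon/8$, so that $r\le\epsilon^{1/2}$. Since $h\ge0$, the affine function has slope at most $5\epsilon/4r$. On the concentric disk of radius $r/5$ we then have $|h-\epsilon|\le\epsilon/2$, and hence $|\nabla^2h|\le C|\ln\epsilon|$. The interior gradient estimate gives $|\nabla h|\le C[\omega(r)+r|\ln\epsilon|]$ at the center, and this vanishes as $\epsilon\to0$.

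Let $\mu=\max u$. Inequality (\ref{key}) is immediate if $\mu\le h_*$, so suppose $\mu>h_*$. The strong maximum principle gives $V'(\mu)<0$. The function $V'$ is strictly convex and tends to $+\infty$ at both ends of $(0,\infty)$, so it has two zeros, $h_-<\mu<h_+$. Since $V(0)=0$ and $V(h_\pm)=-\Pi(h_\pm)$,
\begin{equation}
h_-<h_*<h_+,\qquad V(s)\ge cs\ \text{ on }[0,h_-],\qquad V>V(h_+)\ \text{ on }[0,h_+).
\label{shape}
\end{equation}

For $h_-<\xi<h_+$, let $w(r)$ solve
\[
w''+w'/r=V'(w),\qquad w(0)=\xi,\qquad w'(0)=0 .
\]
While $w>h_-$ the quantity $rw'$ decreases, so $w$ crosses $h_-$ at a finite radius with negative slope. As in the usual shooting argument \cite{BLP}, we say that $\xi$ {\it overshoots} if $w'$ stays negative until $w=0$ at some $r=R$, with $w'(R)=-q<0$. Let $Y(s)$ be the slope $|w'|$ at height $s$, and let $e=\frac12Y^2-V$. Then
\begin{equation}
de/ds=Y/r,\qquad dr/ds=-1/Y,\qquad Y=[2(V+e)]^{1/2}.
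\label{ode}
\end{equation}
This system is regular down to $s=0$ as long as $Y>0$. Overshooting is therefore an open condition, and $Y$ depends continuously on $\xi$.

As $\xi\to h_+$, the radius $r_\delta$ at which $w=h_+-\delta$ diverges for each fixed $\delta$. Beyond that radius Eq.~(\ref{ode}) gives
\[
-V(h_+-\delta)-C/r_\delta\le e\le-V(h_+).
\]
By Eq.~(\ref{shape}), every $\xi$ near $h_+$ overshoots, and $Y^2\to2[V-V(h_+)]$ uniformly on $[0,\mu]$. Let $\xi_0$ be the least number in $[\mu,h_+)$ such that every $\xi\in(\xi_0,h_+)$ overshoots. We claim that for all these $\xi$
\begin{equation}
|\nabla u|<Y(u).
\label{grad}
\end{equation}

To see this, adjoin the one-dimensional profiles $w''=V'(w)$, for which $e$ is constant, with $e\ge-V(h_+)$. Lowering $e$ from $+\infty$ to $-V(h_+)$, and then $\xi$ from $h_+$ toward $\xi_0$, gives a continuous path of positive functions $Y$ on $[0,\mu]$. Inequality (\ref{grad}) holds at the start. At a first failure, define $z$ by $u=w(z)$. Then $Q=|\nabla z|^2=|\nabla u|^2/Y(u)^2$ attains the maximum value 1 at a point of $K$. Let $\kappa=1/z$ for an axisymmetric profile and $\kappa=0$ otherwise, and let $b(z)=w''/w'$. On $K$,
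\[
\nabla^2z=\kappa+b(1-Q),\qquad
\tfrac12\nabla^2Q=|\partial^2z|^2-\kappa^2Q+b'Q(1-Q)-b\,\nabla z\cdot\nabla Q .
\]
In two dimensions $|\partial^2z|^2\ge[\nabla^2z-\nabla z\cdot\nabla Q/(2Q)]^2$. Near any point where $Q=1$ it follows that
\[
\nabla^2Q\ge-C\left(1-Q+|\nabla Q|\right).
\]
The strong maximum principle gives $Q\equiv1$ on $K$, which is false where $u=\mu$. This proves Eq.~(\ref{grad}).

The value $\xi_0$ does not overshoot. If it did, openness would force $\xi_0=\mu$. Lift $u$ to the plane and place the origin at a maximum. Integrating $|\nabla z|<1$ along rays and letting $\xi\to\mu$ gives $u(\mathbf x)\ge w(|\mathbf x|)$ for $|\mathbf x|<R$, with equality at the origin. Both functions solve the same equation, so they coincide. Then $u$ reaches zero with slope $q>0$, which we have excluded.

It follows that $q\to0$ as $\xi\to\xi_0$. Indeed $Y^2\ge q^2+2V\ge q^2+cs$ on $[0,h_-]$, so a positive lower bound on $q$ along a sequence would make $\xi_0$ overshoot. The same inequality keeps $R$ bounded. Multiplying the equation for $w$ by $rw$ and by $r^2w'$ gives $\int wV'r\,dr=-\int w'^2r\,dr$ and $\int Vr\,dr=-q^2R^2/4$. Therefore
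\[
\int_0^R\Pi(w)\,r\,dr=\tfrac14q^2R^2-\int_0^Rw'^2\,r\,dr .
\]
This is negative for $\xi$ near $\xi_0$, because the part of the last integral with $w>h_-$ has a positive limit. Fix such a $\xi$. By Jensen's inequality, the mean depth of the drop $w$ is less than $h_*$.

We transfer this bound to $u$. Put $f=-V'$ and
\[
m(r)=\int_0^rf(w)\,r'dr'=-rw',\qquad N(r)=\int_0^r(w-h_*)\,r'dr',\qquad \Gamma(w(r))=\frac{N(r)}{m(r)} .
\]
We have just shown that $N(R)<0$, so $\Gamma(0)<0$. Differentiating $r\,\Gamma(w)w'=-N$ gives
\begin{equation}
\Gamma'(s)Y(s)^2=h_*-s-\Gamma V'=f\,(\Gamma-\Psi),\qquad \Psi(s)=\frac{s-h_*}{f(s)} .
\label{dual}
\end{equation}
Since $f$ is concave, $f^2\Psi'=f(s)+(h_*-s)f'(s)\ge f(h_*)>0$. Thus $\Psi$ increases on each side of $h_-$.

This implies that $\Gamma'>0$ on $(0,\xi)$. For $s>h_-$ we have $f>0$, and $\Gamma(s)$ is a weighted mean of $\Psi$ over greater heights, so $\Gamma>\Psi$. At $s=h_-$, $\Gamma'Y^2=h_*-h_->0$. For $s=w(r)<h_-$ we have $f<0$ and $\Psi>0$, and $\Gamma<\Psi$ because
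\[
N(r)<\int_r^R\Psi(w)\,|f(w)|\,r'dr'\le\Psi(s)\,[m(r)-m(R)]<\Psi(s)\,m(r).
\]

Now set $s=u$ in Eq.~(\ref{dual}), use $V'(u)=\nabla^2u$, and integrate by parts above a small regular value $\epsilon$:
\[
\int_{u>\epsilon}(h_*-u)=\int_{u>\epsilon}\Gamma'(u)\left[Y(u)^2-|\nabla u|^2\right]-\Gamma(\epsilon)\oint_{u=\epsilon}|\nabla u| .
\]
The boundary term is nonnegative. By Eq.~(\ref{grad}), the other term on the right is positive and does not decrease as $\epsilon\to0$. This proves Eq.~(\ref{key}).

For the decay of disturbances we average the entropy balance in time, an idea used for a one-dimensional film in Ref.~\cite{BCS}. Integrating $\nabla\cdot[|\nabla h|^2\nabla h/(h+\epsilon)]$ over the cell, applying the Cauchy--Schwarz inequality, and letting $\epsilon\to0$ gives $\bigl\||\nabla h|^2/h\bigr\|\le3\|\nabla^2h\|$. Since $W''\ge-C/h$, Eq.~(\ref{weak}) yields $\int_0^t\|\nabla^2h\|^2\le C(1+t)$. There are thus times $t_j\to\infty$ at which $h$ is bounded in $H^2$ and $\int h^3|\nabla p|^2\to0$. A subsequence converges weakly in $H^2$, strongly in $H^1$, and uniformly. The limit has locally constant pressure where it is wet, so it is a steady state.

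For $B^{-1}\le\frac13$ this limit must be $h=1$, and so $E$ decreases to $E(1)$. Moreover $U\ge0$ on $[0,1]$ by Eq.~(\ref{ratio}), and on $[1,\infty)$ because $W''$ increases. Hence $\frac12\|\nabla h\|^2\le E-E(1)\to0$, as claimed.

For the cell pinned at $h=1$, with $h_*\le1$, we use the sliding method \cite{BN}. A wet component that does not meet the wall can be placed in a large periodic cell, so its mean depth is below 1 by Eq.~(\ref{key}). The wall is connected and belongs to a single component; define $u$ and $V$ for that component. It suffices to show that $u\le1$, since $\langle h\rangle=1$ then forces $h\equiv1$.

Suppose $\max u>1$. Then $V'(\max u)\le0$, and as before $h_-<h_*\le1<h_+$. Also $V(1)\le V(h_*)=h_*V'(h_*)<0$. Choose $s_0\in(h_-,1)$ with $V(s_0)<0$. The solution of $\phi''=V'(\phi)$ with maximum $s_0$ is a ridge that reaches zero on both sides with nonzero slope. Slide this straight ridge across the cell from outside. It cannot first touch $u$ from below at the wall, where $u=1>s_0$. It cannot do so at its own edge, where $u$ would have zero slope. Contact at any other point would make $u=\phi$ along the ridge as far as the wall, by the strong maximum principle, which is again impossible. Hence $u>s_0$ everywhere. An interior minimum below 1 is then excluded, because $V'<0$ there. So $h\ge1$ and $\langle h\rangle>1$, a contradiction.

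The constants are sharp. For $s_0<h_*$ take $p=W(s_0)/s_0$. Since $(W/s)'=\Pi/s^2$, we have $V>0$ on $(0,s_0)$ and $V'(s_0)=\Pi(s_0)/s_0<0$. Thus $\phi'^2=2V(\phi)$ defines a steady ridge of finite width with zero contact angle. As $s_0\to h_*$ its top widens without bound and its mean depth tends to $h_*$. For $B^{-1}>\frac13$, adding a dry strip to make $\langle h\rangle=1$ gives steady states whose wet fraction tends to $1/h_*$.

Decay also fails for $B^{-1}>\frac13$, since then $U(\epsilon)<0$ for small $\epsilon$. In a cell of size $L$, lower the depth to $\epsilon$ on a disk of small area fraction $\gamma$, and spread the displaced liquid evenly. The energy per unit area changes by $\gamma U(\epsilon)+O(\gamma^2)+O(1/L)$, which is negative for large $L$. Such a profile never returns to the flat state. This completes the proof of (C). By (A), generic profiles near it drain.

In conclusion, we have shown that a wide periodic layer has three regimes. For $B^{-1}\le\frac13$ every disturbance decays. Between $\frac13$ and the linear onset, finite disturbances can drain the layer. Above the linear onset, generic disturbances do so. For an insulating surface, the dry fraction of a deformed steady state is always less than $1-B/3$. In the notation of Refs.~\cite{BHJ,Boehmer}, the global threshold is $M=g$, one quarter of the linear value. A rim below the mean depth places the onset at the value in Eq.~(\ref{onset}), which supports the suggestion of Ref.~\cite{VH95} that lateral boundaries matter.

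These results concern the long-wavelength equation, not the full fluid equations. For pinned cells we have proved uniqueness of the steady state, but not convergence to it. Result (B) covers the two-layer model for $F<\frac12$, whereas (C) requires $F\le0$. Finally, (A) does not decide whether the depth reaches zero in finite time. Finite-time rupture has recently been excluded for the unheated one-dimensional film \cite{HJ}; the heated two-dimensional case remains open.

\end{document}
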